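\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\T}{{\mathsf T}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[Multi-colour stable matchings on the line]{Multi-colour stable matchings on the line via a matrix Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We colour the points of a Poisson process independently with $k$ colours, and consider the stable matching in which partners must have different colours. Holroyd, Martin and Peres conjectured that a colour which is strictly more likely than each of the others always has unmatched points, and proved this for fixed colour probabilities in sufficiently high dimension. We prove the conjecture on the line, for every $k$ and all probabilities, together with its converse: no other colour ever has unmatched points. If $m\ge2$ colours tie for first place, the matching distance has tail asymptotic to $Cr^{-(m-1)/m}$. If one colour leads $k-1$ equal rivals by a small margin, we determine the critical exponent for the intensity of unmatched points. It grows like $\sqrt k$, whereas the high-dimensional limit has exponent $k-1$. We also answer, on the line, the same authors' question about monotonicity in the colour probability. The proofs rest on a positivity property of a matrix Riccati equation over measures. The conjecture remains open in dimensions $d\ge2$.
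\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multi-type stable matching}
Suppose that each point of a locally finite subset of $\R^d$ carries one of the colours $1,\dots,k$, where $k\ge2$. Call two points \textbf{compatible} if their colours differ. A \textbf{matching} is a collection of disjoint compatible pairs, called edges. It is \textbf{stable}, in the sense of Gale and Shapley \cite{GS}, if no two compatible points are strictly closer to each other than both are to their partners. Here an unmatched point counts as being infinitely far from its partner. For a finite set with distinct distances, one finds the stable matching by repeatedly joining and removing the closest compatible pair.

Now take a Poisson process of intensity $1$, and colour its points independently with probabilities $p_1\ge p_2\ge\dots\ge p_k>0$. We call this the \textbf{symmetric model}. With probability $1$ it has exactly one stable matching \cite{HPPS,HMP}. Write $\lambda_i$ for the intensity of unmatched points of colour $i$. By stability and ergodicity, at most one $\lambda_i$ is positive. The question is whether any is, and if so which.

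For $k=2$, counting gives $\lambda_1=p_1-p_2$. For $k\ge3$, counting shows that $\lambda_1>0$ if $p_1>1/2$. It says no more, since for $p_1\le1/2$ there are invariant matchings that use every point \cite{AAH}. Holroyd, Martin and Peres \cite{HMP} conjectured that the stable matching nevertheless has $\lambda_1>0$ as soon as $p_1>p_2$. For each fixed probability vector they proved this when $d$ is large enough, by comparison with the Poisson-weighted infinite tree (PWIT). They also asked whether all points are matched when $k=3$ and $p_1=p_2>p_3$, and noted that this was unknown in every dimension. Symmetry gives $\lambda_1=\lambda_2=0$ in that case, but does not exclude a surplus of the rarest colour. The obstacle in both problems is that the matching is not monotone: an extra point sets off a chain of changes which can end by favouring any colour.

We solve both problems on the line.

\begin{thm}\label{thm:main}
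Consider the symmetric model on $\R$. If $p_1=p_2$, then with probability $1$ every point is matched. If $p_1>p_2$, then with probability $1$ every point of the colours $2,\dots,k$ is matched, and
\[
\lambda_1\ \ge\ \prod_{j=2}^k\frac{p_1-p_j}{p_1+p_j}\ >\ 0 .
\]
\end{thm}

The bound is an equality for $k=2$. When all points are matched, one can ask how far they must go. Let $X$ be the distance from a typical point to its partner, that is, from a point added at the origin with an independent colour.

\begin{thm}\label{thm:tail}
Consider the symmetric model on $\R$, and suppose that exactly $m\ge2$ colours have the largest probability. Then there exists $C=C(p_1,\dots,p_k)\in(0,\infty)$ such that
\[
\P(X>r)\sim C\,r^{-(m-1)/m}\qquad\text{as }r\to\infty .
\]
The less likely colours contribute only $O(1/r)$ to this probability. If $m=k$ then
\begin{equation}\label{eq:exact}
\P(X>r)=\exp\Big(-\frac{k-1}{k}\int_0^r\frac{1-e^{-2u}}{u}\,du\Big).
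\end{equation}
\end{thm}

\subsection{Varying the colour probabilities}
The other model studied in \cite{HMP} is the \textbf{asymmetric model}. Points are blue with probability $p$ and red otherwise, and every pair is compatible except a pair of blue points. Open Problem (ii) of \cite{HMP} asks whether the intensity of unmatched blue points is non-decreasing, or even strictly increasing, in $p$.

\begin{thm}\label{thm:mono}
In the asymmetric model on $\R$, the intensity of unmatched blue points is strictly increasing in $p\in(0,1)$. In the symmetric model on $\R$ with
\begin{equation}\label{eq:family}
p_1=p,\qquad p_2=\dots=p_k=\frac{1-p}{k-1},
\end{equation}
the intensity $\lambda_1$ is strictly increasing in $p\in[1/k,1)$.
\end{thm}

By Theorem \ref{thm:main}, the family \eqref{eq:family} has a phase transition at $p=1/k$. To describe it, let $\cE(s)=\int_s^\infty e^{-t}\,t^{-1}dt$, and put
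\[
N(\beta)=\int_0^\infty s^{\beta-1}\Big(e^{-s}\cosh\frac{\cE(s)}2-\sinh\frac{\cE(s)}2\Big)\,ds .
\]

\begin{thm}\label{thm:exponent}
Let $k\ge3$. The equation
\begin{equation}\label{eq:beta}
(1-2\beta)\,\Gamma(\beta)=(k-2)\,\beta\,N(\beta)
\end{equation}
has exactly one solution $\beta_k$ in $(0,1/2)$. For the symmetric model on $\R$ with probabilities \eqref{eq:family},
\[
\lambda_1\asymp\Big(p-\frac1k\Big)^{(k-1)/(k\beta_k)}\qquad\text{as }p\downarrow\frac1k .
\]
\end{thm}

Here $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants depending on $k$. In the limit $d\to\infty$ the corresponding exponent is $k-1$ \cite[Theorem 2]{HMP}. On the line, \eqref{eq:beta} gives $\beta_k\sim(kN(0))^{-1/2}$ as $k\to\infty$, so the exponent has order $\sqrt k$. Numerically $\beta_3\approx0.42$, so for three colours the exponent is about $1.59$ rather than $2$.

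Our method is one-dimensional, and we prove nothing about $d\ge2$. It starts from the fact that a point which is still waiting for a partner separates the line into two independent parts. This leads to closed equations for a $k\times k$ matrix of survival probabilities. When the $p_i$ differ, the matrices involved do not commute, and we do not solve the equations. Instead we associate with each colour $j$ a Riccati equation in which every coefficient has the same sign, apart from one term that a boundary condition allows us to eliminate. The outcome is a comparison between any two colours, Proposition \ref{prop:key}, on which all four theorems depend.

\subsection{Related work}
Holroyd, Pemantle, Peres and Schramm \cite{HPPS} proved that two equally likely colours on the line give $\E X^{1/2}=\infty$ and $\P(X>r)\le Cr^{-1/2}$. Holroyd, Janson and W\"astlund \cite{HJW} extended these bounds to a family of minimal matchings. Amir, Angel and Holroyd \cite{AAH} studied invariant matchings under general colour rules. They asked when the stable matching is perfect, and what can then be said about $X$. For the connection between stable matchings and two-player games, see \cite{DHM}.

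The one-colour stable matching on the line is the greedy matching of Frieze, McDiarmid and Reed \cite{FMR}. It is also a model of coarsening in which the shortest interval merges with its two neighbours. The ideas that this dynamics keeps the intervals independent, and that the resulting equation can be handled by Laplace transforms, come from that literature; see Bray, Derrida and Godr\`eche \cite{BDG} and Gallay and Mielke \cite{GM}. Section \ref{sec:interval} is a matrix version of those ideas. In \cite{BDG} a persistence exponent is found as the zero of an integral involving $\cE$, in the same spirit as \eqref{eq:beta}. We also recall an announcement by Eccles and Holroyd of exact formulas for stable matching on the line. We know of no written account, and claim no priority for \eqref{eq:exact}, which needs only the commuting case. Finally, Deloubri\`ere, Hilhorst and T\"auber \cite{DHT} predicted density $t^{-(k-1)/(2k)}$ for $k$ mutually annihilating species that diffuse on the line. This agrees with Theorem \ref{thm:tail} if $r=\sqrt t$.

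\subsection{Plan of the paper}
In Section \ref{sec:interval} we derive the equations and state a lemma for proving that their solutions are positive. Section \ref{sec:compare} compares two colours, and already identifies which colours have unmatched points. Sections \ref{sec:main}, \ref{sec:mono} and \ref{sec:exponent} complete the proofs of the theorems. Some open problems follow.

\section{Stable matching on an interval}\label{sec:interval}

From now on $d=1$. To treat both models together, we allow colour $k$ to be \textbf{wild}, meaning compatible with itself as well as with all other colours. The colours that are not wild are listed in non-increasing order of probability. No condition is placed on the probability of a wild colour. The asymmetric model is the case $k=2$ with a wild colour.

\subsection{Splitting at a point}
We use the following result \cite[Proposition 2.1]{HMP}. Give each pair in a countable set a weight, with infinite weight for forbidden pairs. Suppose that the finite weights at each vertex are distinct, that only finitely many of them lie below any given bound, and that there is no infinite path along which the weights strictly decrease. Then there is exactly one stable matching. With distances as weights, a Poisson process satisfies these conditions almost surely; for the last one see \cite[Theorem 4.1]{DL}. They persist if we delete points, forbid further pairs, or add finitely many points in general position.

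\begin{lemma}\label{lem:split}
Let $S\subset\R$ be a coloured set satisfying these conditions, let $y\in S$, and let $t\in(0,\infty]$. Then $y$ has no partner at distance less than $t$ in the stable matching of $S$ if and only if the same holds in the stable matchings of both $S\cap(-\infty,y]$ and $S\cap[y,\infty)$. In that case the edges of length less than $t$ for $S$ are exactly those for the two halves.
\end{lemma}

\begin{proof}
The edges of length less than $t$ form the unique stable matching when all pairs at distance $t$ or more are forbidden. So let us forbid those pairs. If $a<y<b$ and the pair $\{a,b\}$ is allowed, then at least one of $\{a,y\}$ and $\{y,b\}$ is allowed, since otherwise all three points would have the same non-wild colour. Say $\{a,y\}$ is allowed.

If $y$ is unmatched in $S$, then $\{a,b\}$ is not an edge, because $a$ and $y$ would prefer each other. So the matching restricts to stable matchings of the two halves. Conversely, if $y$ is unmatched in both halves, then $a$ has a partner within distance $y-a$ in the left half, and so does not prefer $b$. Hence the union of the two matchings is stable.
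\end{proof}

\subsection{Paths of measures}
Let $\cM$ be the set of signed measures $Z=c\,\delta_0+Z(\ell)\,d\ell$ on $[0,\infty)$ whose density $Z(\ell)$ is bounded on bounded sets. We call $c$ the \textbf{atom} of $Z$. \emph{Products in $\cM$ are always convolutions.} We write $1$ for $\delta_0$, and identify a function with the atomless measure having that density. Statements about densities are meant for almost every $\ell$. The Laplace transform is $\wh Z(s)=\int e^{-s\ell}Z(d\ell)$.

If $Z$ is atomless then its powers satisfy $|Z^{*n}(\ell)|\le C^n\ell^{n-1}/(n-1)!$ on bounded sets. So $e^Z$, $\tanh Z$, $\log(1+Z)$ and so on are defined by their power series. Likewise a matrix over $\cM$ is invertible if its atom is.

A \textbf{path} is a family $(Z^r)_{r\ge0}$ in $\cM$ whose atom and density are jointly measurable and locally bounded in $(r,\ell)$. We call $r$ the time. For paths $Z$ and $W$ we write $\partial Z=W$ if $Z^r=Z^0+\int_0^r\delta_uW^u\,du$. If $W^u$ has atom $c(u)$, this means that the atom of $Z^r$ is constant and
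\begin{equation}\label{eq:partial}
Z^r(\ell)=Z^0(\ell)+c(\ell)\,\ind\{\ell\le r\}+\int_0^{r\wedge\ell}W^u(\ell-u)\,du .
\end{equation}
On transforms it is the ordinary equation $\frac{d}{dr}\wh Z^r(s)=e^{-sr}\,\wh W^r(s)$. By Fubini's theorem $\partial$ obeys the product rule, and hence the usual rules for inverses and power series. Linear equations with locally bounded coefficients have unique solutions, given by iteration.

Two features of \eqref{eq:partial} will matter. First, $Z^r(\ell)$ is constant for $r\ge\ell$, and we denote this final value by $Z^\infty(\ell)$. Second, the atom $c$ has no direct effect on $Z^r(\ell)$ for $r<\ell$. So if we know $Z^\infty$ by other means, we can prove that $Z$ is positive without knowing the sign of $c$. The next lemma organizes such arguments.

Let $\cF$ be a finite collection of atomless paths, each constant or of the form \eqref{eq:partial}. Let $\cF_+$ consist of the non-negative linear combinations of members of $\cF$ and of non-negative atomless elements of $\cM$. Put
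\[
n(\ell)=\max_{Z\in\cF}\ \sup_r\ \max\{-Z^r(\ell),0\}.
\]
For a function $f$ of $r$ and $\ell$, write $f\gtrsim0$ if for every $L$ there is a $C$ such that $f\ge-C\int_0^\ell n$ for all $r$ and all $\ell\le L$.

\begin{lemma}\label{lem:pos}
\begin{enumerate}[(i)]
\item If $W$ is a product of two members of $\cF_+$, then $W^r(\ell)\gtrsim0$.
\item If $W$ is such a product or is itself in $\cF_+$, and $b\in\cF_+$ is a constant path, then $\int_0^{r\wedge\ell}b(u)W^u(\ell-u)\,du\gtrsim0$.
\item If $Z^r(\ell)\gtrsim0$ for every $Z\in\cF$, then $n=0$. Thus all members of $\cF$ are non-negative, and $f\gtrsim0$ implies $f\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the densities are bounded on $(0,L]$, uniformly in $r$. If two real numbers are bounded by $C$, the negative part of their product is at most $C$ times the sum of their negative parts. Integrating gives (i) and (ii). In (iii) we have $n(\ell)\le C\int_0^\ell n$ for $\ell\le L$, and Gronwall's inequality applies.
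\end{proof}

\subsection{The evolution equations}
Say that a point is \textbf{alive} at time $r$ if it has no partner within distance $r$. Put $\pi_i=\sqrt{p_i}$, and let $\pi$ be the column vector of these numbers.

Place a point of colour $i$ at $0$ and a point of colour $j$ at $\ell$. Put a coloured Poisson process between them, and consider the stable matching of this finite set. Define
\begin{align*}
K^r_{ij}(\ell)&=\pi_i\pi_j\,\P(\text{both ends are alive at time }r),\\
A_{ij}(\ell)&=\pi_i\pi_j\,\P(\text{the two ends are matched to each other}).
\end{align*}
By reflection these matrices are symmetric. Their entries lie in $[0,1]$, and $A_{ii}=0$ unless $i$ is wild. Set $H^r=I+2K^r$, a matrix over $\cM$ with atom $I$. Then
\[
\wh H^0(s)=I+\frac2s\,\pi\pi^\T .
\]
Two compatible ends cannot both be unmatched, so $H^\infty$ is diagonal. Write
\[
H^\infty=E=\diag(E_1,\dots,E_k),\qquad \nu_i=\tfrac12\log E_i ,
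\]
and note that $\nu_i=0$ for a wild colour. Finally, let
\[
a(\ell)=\frac{1-e^{-2\ell}}{2\ell},\qquad\text{so that}\qquad e^{2\wh a(s)}=1+\frac2s .
\]

\begin{prop}\label{prop:eq}
\begin{enumerate}[(i)]
\item $\partial H=-A(r)H-HA(r)$.
\item $\nu_1+\dots+\nu_k+\tr A=a$.
\item In the stable matching on $\R$, the points of colour $i$ that are alive at time $r$ have intensity $w_i(r)^2$, where $w_i(r)>0$, $w(0)=\pi$ and $w'(r)=-A(r)w(r)$.
\item $\lambda_i=\lim_{s\downarrow0}\frac s2\wh E_i(s)$.
\end{enumerate}
\end{prop}

Before the proof we record a consequence of (i). Define $\Psi$ by $\partial\Psi=\Psi A(r)$ and $\Psi^0=I$. Its entries are non-negative, and the product rule gives
\begin{equation}\label{eq:Psi}
\Psi^rH^r(\Psi^r)^\T=H^0,\qquad 0\le r\le\infty .
\end{equation}
The transform $\wh\Psi^r(s)$ solves $\frac d{dr}\wh\Psi=e^{-sr}\wh\Psi A(r)$. Since $A$ is bounded, it is finite and invertible whenever $s>0$, and also when $s=0$ and $r<\infty$.

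\begin{proof}[Proof of Proposition \ref{prop:eq}]
(i) If the two ends are not both alive at time $r$, consider the shortest edge that contains an end. It either joins the two ends, or joins one end to an interior point. Add a point at $u\ne\ell/2$, with a colour $m$ compatible with $i$. The edge in question is $\{0,u\}$ exactly when none of $0,u,\ell$ has a partner at distance less than $u$. By Lemma \ref{lem:split}, this is the intersection of two independent events, for $[0,u]$ and for $[u,\ell]$. Their probabilities are $A_{im}(u)/(\pi_i\pi_m)$ and $K^u_{mj}(\ell-u)/(\pi_m\pi_j)$. The right end is similar. The Mecke formula \cite[Chapter 4]{LP} now gives
\[
K^r(\ell)=\pi\pi^\T-A(\ell)\ind\{\ell\le r\}-\int_0^{r\wedge\ell}\big[A(u)K^u(\ell-u)+K^u(\ell-u)A(u)\big]du,
\]
which is (i).

(ii) By (i), $\partial\log\det H=-2\tr A(r)$. Also $\det H^0=e^{2a}$. Let $r=\infty$.

(iii) Let $h_i(r)\ge e^{-r}$ be the probability that a point of colour $i$ at $0$ is alive at time $r$, when the other points form a Poisson process on $(0,\infty)$. Put $w_i=\pi_ih_i$. The argument for (i) gives $w(r)=\pi-\int_0^rA(u)w(u)\,du$. By Lemma \ref{lem:split}, the intensity in question is $p_ih_i(r)^2$.

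(iv) By (iii), $w(r)=\wh\Psi^r(0)^{-1}\pi$. So \eqref{eq:Psi} gives $\frac s2\wh H^r(s)\to w(r)w(r)^\T$ as $s\downarrow0$. Since $E_i\le H^r_{ii}$ and $w_i(r)^2\downarrow\lambda_i$, we get $\limsup_{s\downarrow0}\frac s2\wh E_i(s)\le\lambda_i$.

For the other direction, let $W$ be the sum of $e^{-sx}$ over the unmatched points $x>0$ of colour $i$. By two applications of Lemma \ref{lem:split}, pairs of such points at distance $\ell$ have density $\lambda_iK^\infty_{ii}(\ell)$. Hence $\E W=\lambda_i/s$ and $\E W^2=\lambda_i\wh E_i(s)/(2s)$. The inequality $\E W^2\ge(\E W)^2$ gives $\frac s2\wh E_i(s)\ge\lambda_i$.
\end{proof}

\section{Comparing two colours}\label{sec:compare}

By Proposition \ref{prop:eq}(ii), the colours share out the function $a$, whose integral is infinite. We will show that a colour which is not the most likely receives only a finite amount. The comparison is made through
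\[
\tau_{ij}=\tanh(\nu_i-\nu_j)=(E_i-E_j)(E_i+E_j)^{-1}\in\cM .
\]

\begin{prop}\label{prop:key}
We have $\nu_j\ge0$ for every $j$. For $i<j$ we have $\tau_{ij}\ge0$ and
\begin{equation}\label{eq:key}
\tau_{ij}+\nu_j\ \ge\ \frac{\pi_i}{\pi_j}A_{ij}\ \ge\ \frac{p_i}{p_j}\,(\nu_j+A_{jj}).
\end{equation}
\end{prop}

The first step is to use colour $j$ as a reference. Adding $\nu_jI$ to $A$ has the effect of dividing the final value $E$ by $E_j$. Colour $j$ then looks like a wild colour, which is the easiest kind to compare with the others.

\begin{lemma}\label{lem:linear}
Fix $j$ and let $B=A+\nu_jI$. Suppose that vector-valued paths $x,y$ satisfy
\begin{equation}\label{eq:xy}
\partial x=B(r)y,\qquad \partial y=B(r)x,\qquad H^0(x^0+y^0)=x^0-y^0 .
\end{equation}
Then $y^\infty_m=\tau_{jm}\,x^\infty_m$ for every $m$.
\end{lemma}

\begin{proof}
Let $\widetilde H^r=\exp(-2\nu_j\ind_{(0,r]})H^r$. Then $\partial\widetilde H=-B(r)\widetilde H-\widetilde HB(r)$. So both $\widetilde H(x+y)$ and $x-y$ solve $\partial z=-B(r)z$. They agree at time $0$, and hence always. At $r=\infty$ this says that $E_m(x_m+y_m)=E_j(x_m-y_m)$.
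\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We first set up a Riccati equation for each $j$, and then prove positivity for all $j$ at once.

Fix $j$, and let $U=\{1,\dots,j\}$ and $V=\{j+1,\dots,k\}$. A subscript $U$ or $V$ selects rows, and a subscript $\cdot U$ or $\cdot V$ selects columns. Let $F(\ell)=e^{-\ell}$. Let $x,y$ be the $k\times j$ matrix solutions of the two differential equations in \eqref{eq:xy}, with
\[
x^0=I_{\cdot U},\qquad y^0=-F\,\pi\pi^\T x^0 .
\]
The third condition in \eqref{eq:xy} holds for each column, because
\[
\Big(I+\frac2s\pi\pi^\T\Big)\Big(I-\frac{\pi\pi^\T}{1+s}\Big)=I+\frac{\pi\pi^\T}{1+s}.
\]
The square matrix $x_U$ has atom $I$, so we may define
\[
P=-x_V\,(x_U)^{-1},\qquad Q=-y\,(x_U)^{-1}.
\]
These paths are atomless, and $P^0=0$ and $Q^0=F\pi(\pi_U)^\T$. Since $\partial(x_U)^{-1}=(x_U)^{-1}(B(r)Q)_U$, we have
\begin{equation}\label{eq:riccati}
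\begin{aligned}
\partial P&=(B(r)Q)_V+P\,(B(r)Q)_U,\\
\partial Q&=-B(r)_{\cdot U}+B(r)_{\cdot V}P+Q\,(B(r)Q)_U .
\end{aligned}
\end{equation}
Lemma \ref{lem:linear} gives the final values
\begin{equation}\label{eq:final}
Q^\infty_U=\diag(\tau_{1j},\dots,\tau_{jj}),\qquad
Q^\infty_{mi}=\tau_{jm}P^\infty_{mi}\quad(m\in V,\ i\in U),
\end{equation}
where $\tau_{jj}=0$. The only minus sign in \eqref{eq:riccati} belongs to the atom of $\partial Q$, which makes $Q^r(\ell)$ jump at $r=\ell$. Let $Q^-(\ell)=\lim_{r\uparrow\ell}Q^r(\ell)$ be the value just before the jump. Then $Q^-=Q^\infty+B_{\cdot U}$, so
\begin{equation}\label{eq:before}
Q^-_{mi}=A_{mi}+(\nu_j+\tau_{ij})\ind\{m=i\}\qquad(m,i\in U).
\end{equation}

Now let $e_1,e_2,\dots$ denote coordinate vectors, and put
\[
\cG_j=\{e_j\}\cup\Big\{\frac{e_i}{\pi_i}-\frac{e_j}{\pi_j}:i<j\Big\}\subset\R^U .
\]
We apply Lemma \ref{lem:pos} to the collection $\cF$ consisting of the following, for all $j$ together: the function $\nu_j$, the functions $\tau_{ij}$ with $i<j$, and the entries of $Pv$ and $Qv$ for $v\in\cG_j$. Every coordinate vector of $\R^U$ is a non-negative combination of members of $\cG_j$. So the entries of $P$ and $Q$ lie in $\cF_+$. The entries of $B$ do too, since $A\ge0$.

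Let $v\in\cG_j$. Then $Q^0v\ge0$, because $(\pi_U)^\T v$ is $\pi_j$ or $0$. Multiply \eqref{eq:riccati} on the right by $v$, and use \eqref{eq:partial} and Lemma \ref{lem:pos}(ii). We find that $P^r(\ell)v\gtrsim0$ for all $r$, and that $Q^r(\ell)v\gtrsim0$ for $r<\ell$. In particular $Q^-v\gtrsim0$.

We read off three entries of $Q^-v$ from \eqref{eq:before}. Row $j$ with $v=e_j$ gives $\nu_j+A_{jj}\gtrsim0$. Either $A_{jj}=0$ or $\nu_j=0$, so $\nu_j\gtrsim0$. Next let $i<j$, so that $A_{ii}=0$. Rows $i$ and $j$ with $v=e_i/\pi_i-e_j/\pi_j$ give
\begin{equation}\label{eq:almost}
\tau_{ij}+\nu_j-\frac{\pi_i}{\pi_j}A_{ij}\gtrsim0,\qquad
\frac{\pi_i}{\pi_j}A_{ij}-\frac{p_i}{p_j}(\nu_j+A_{jj})\gtrsim0 .
\end{equation}
Adding these,
\[
\tau_{ij}-\Big(\frac{p_i}{p_j}-1\Big)\nu_j-\frac{p_i}{p_j}A_{jj}\gtrsim0 .
\]
Either $p_i\ge p_j$, or $j$ is wild and $\nu_j=0$. In both cases it follows that $\tau_{ij}\gtrsim0$.

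It remains to treat $Q^r(\ell)v$ for $r\ge\ell$, where it equals $Q^\infty(\ell)v$. By \eqref{eq:final}, each entry in a row of $U$ is either $0$ or $\tau_{ij}/\pi_i$ with $i<j$. The entry in a row $m\in V$ is the product of $\tau_{jm}$ and $(P^\infty v)_m$, which is $\gtrsim0$ by Lemma \ref{lem:pos}(i).

Thus every member of $\cF$ is $\gtrsim0$. By Lemma \ref{lem:pos}(iii) they are all non-negative, and \eqref{eq:almost} becomes \eqref{eq:key}.
\end{proof}

\begin{cor}\label{cor:who}
Let $j\ge2$. Then $\lambda_j=0$. If $p_j<p_1$ or $j$ is wild, then $\nu_j$, $A_{jj}$ and $A_{1j}$ are integrable. Moreover
\begin{equation}\label{eq:lambda}
\lambda_1=\exp\Big(-2\int_0^\infty\big(a(\ell)-\nu_1(\ell)\big)\,d\ell\Big),
\end{equation}
and $\lambda_1>0$ unless some other non-wild colour has probability $p_1$.
\end{cor}

\begin{proof}
Since $\tau_{1j}\ge0$, we have
\begin{equation}\label{eq:artanh}
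\nu_1-\nu_j=\artanh\tau_{1j}=\tau_{1j}+\tfrac13\tau_{1j}^{*3}+\dots\ge\tau_{1j}\ge0 .
\end{equation}
With Proposition \ref{prop:eq}(ii) this gives $\nu_j\le a/2$. So $\wh E_j(s)\le\sqrt{1+2/s}$, and $\lambda_j=0$ by Proposition \ref{prop:eq}(iv).

Taking transforms in $\tau_{1j}(E_1+E_j)=E_1-E_j$ shows that $\wh\tau_{1j}(s)\le1$ for all $s>0$. Hence $\int\tau_{1j}\le1$. By \eqref{eq:key},
\[
\Big(\frac{p_1}{p_j}-1\Big)\nu_j+\frac{p_1}{p_j}A_{jj}\le\tau_{1j},\qquad
\frac{\pi_1}{\pi_j}A_{1j}\le\tau_{1j}+\nu_j ,
\]
which gives the integrability. Finally $a-\nu_1=\sum_{j\ge2}(\nu_j+A_{jj})\ge0$, and
\[
\tfrac s2\wh E_1(s)=\big(1+\tfrac s2\big)\exp\big(-2(\wh a(s)-\wh\nu_1(s))\big).
\]
Letting $s\downarrow0$ gives \eqref{eq:lambda}, and the last assertion follows.
\end{proof}

\section{The most likely colour: proof of Theorems \ref{thm:main} and \ref{thm:tail}}\label{sec:main}

In this section there is no wild colour. The quantitative statements come from a second use of Lemma \ref{lem:linear}, this time with colour $1$ as the reference.

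\begin{lemma}\label{lem:phi}
Fix $j\ge2$ and $s\ge0$. Let
\[
v=\frac{e_j}{\pi_j}-\frac{e_1}{\pi_1},\qquad
\phi(r)=\wh\Psi^r(s)^\T v,\qquad
\Theta(r)=\exp\Big(-\int_0^re^{-su}\nu_1(u)\,du\Big).
\]
Then $\phi'=e^{-sr}A(r)\phi$, and $\phi_m\ge0$ for all $m\ne1$. Furthermore
\begin{gather}
-\frac{\Theta(r)}{\pi_1}\le\phi_1(r)\le0,\qquad
\phi_j(r)\ge\frac{\Theta(r)}{\pi_j}\Big(1+\int_0^re^{-su}\tau_{1j}(u)\,du\Big),\label{eq:phi1}\\
\phi_j(r)^2-\phi_1(r)^2\ge\frac1{p_j}-\frac1{p_1}.\label{eq:phi2}
\end{gather}
If $s=0$ then $w_1|\phi_1|\ge w_j\phi_j>0$. If $s>0$ then $\wh E_j(s)\,\phi_j(\infty)^2\le1/p_j+1/p_1$.
\end{lemma}

\begin{proof}
The differential equation follows from that for $\wh\Psi$. Let $B=A+\nu_1I$. Since $\pi^\T v=0$ we have $H^0v=v$, so \eqref{eq:xy} has a solution with $x^0=v$ and $y^0=0$. Its sum satisfies $\partial(x+y)=B(r)(x+y)$, and so $\phi=\Theta\,(\wh x+\wh y)$.

Apply Lemma \ref{lem:pos} to the entries of $x-v$ and $y$. We have
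\[
\partial(x-v)=B(r)y,\qquad\partial y=B(r)v+B(r)(x-v),
\]
with $B\ge0$. So $(x^r-v)(\ell)\gtrsim0$ for all $r$, and $y^r(\ell)\gtrsim0$ for $r<\ell$. For $r\ge\ell$ we use Lemma \ref{lem:linear} instead:
\[
y^\infty_m=v_m\tau_{1m}+\tau_{1m}(x^\infty_m-v_m)\gtrsim0 .
\]
Here $v_m\tau_{1m}\ge0$, because the only negative entry of $v$ is multiplied by $\tau_{11}=0$. Hence $x-v\ge0$ and $y\ge0$, and $y^r_j(\ell)\ge\tau_{1j}(\ell)/\pi_j$ for $\ell\le r$. This proves that $\phi_m\ge0$ for $m\ne1$, and both lower bounds in \eqref{eq:phi1}.

If $s=0$, then $w(r)^\T\phi(r)=\pi^\T v=0$. So $-w_1\phi_1\ge w_j\phi_j>0$. If $s>0$, then \eqref{eq:Psi} gives $\wh\Psi^\infty\wh E\phi(\infty)=v$. Multiplying by $v^\T$ gives $\sum_m\wh E_m\phi_m(\infty)^2=|v|^2$, and hence the last assertion. Multiplying by $\pi^\T$ shows that a combination of the $\phi_m(\infty)$ with positive coefficients vanishes, so $\phi_1(\infty)\le0$. Since $A_{11}=0$, the function $\phi_1$ is non-decreasing, and thus $\phi_1\le0$ throughout.

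Finally, the terms involving $A_{1j}$ cancel in
\[
(\phi_j^2-\phi_1^2)'=2e^{-sr}\sum_{m\ne1,j}\big(A_{jm}(r)\phi_j-A_{1m}(r)\phi_1\big)\phi_m\ge0,
\]
which gives \eqref{eq:phi2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:who}, $\lambda_j=0$ for all $j\ge2$. If $p_1=p_2$, then also $\lambda_1=\lambda_2=0$ by symmetry. A stationary point process of intensity zero is almost surely empty.

Suppose that $p_1>p_2$. By \eqref{eq:phi2} and the last assertion of Lemma \ref{lem:phi},
\[
\wh E_j(s)\le\frac{1/p_j+1/p_1}{1/p_j-1/p_1}=\frac{p_1+p_j}{p_1-p_j}\qquad(j\ge2,\ s>0).
\]
Proposition \ref{prop:eq}(ii) says that $\prod_i\wh E_i(s)=1+2/s$. The bound on $\lambda_1$ now follows from Proposition \ref{prop:eq}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We have $\P(X>r)=\sum_iw_i(r)^2$. For $2\le j\le m$, symmetry gives $w_j=w_1$ and $\nu_j=\nu_1$. Then $\tau_{1j}=0$, and \eqref{eq:key} forces $A_{1j}=\nu_1$. For $j>m$, both $\nu_j$ and $A_{1j}$ are integrable by Corollary \ref{cor:who}. Since $m\nu_1=a-\sum_{j>m}\nu_j$,
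\[
\int_0^r\nu_1=\frac1{2m}\log r+\text{const}+o(1).
\]
For $j>m$, Lemma \ref{lem:phi} with $s=0$ gives
\[
\frac{w_j(r)}{w_1(r)}\le\frac{|\phi_1(r)|}{\phi_j(r)}\le\frac{\Theta(r)}{\pi_1\sqrt{1/p_j-1/p_1}}=O\big(r^{-1/(2m)}\big).
\]
Therefore the last sum in
\[
\frac{w_1'(r)}{w_1(r)}=-(m-1)\nu_1(r)-\sum_{j>m}A_{1j}(r)\frac{w_j(r)}{w_1(r)}
\]
is integrable. It follows that $w_1(r)^2\,r^{(m-1)/m}$ has a finite positive limit, and that $w_j(r)^2=O(1/r)$ for $j>m$. If $m=k$, then the sum is empty and $\nu_1=a/k$, which gives \eqref{eq:exact}.
\end{proof}

\section{Monotonicity: proof of Theorem \ref{thm:mono}}\label{sec:mono}

Both families in Theorem \ref{thm:mono} reduce to $2\times2$ matrices. For \eqref{eq:family}, with $p\ge1/k$, all our matrices commute with permutations of the colours $2,\dots,k$. We restrict them to the plane with orthonormal basis $e_1$ and $(e_2+\dots+e_k)/\sqrt{k-1}$. The asymmetric model has $k=2$ already. In both cases \eqref{eq:Psi} holds with
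\[
\pi=\begin{pmatrix}\sin t\\ \cos t\end{pmatrix},\qquad
A=\begin{pmatrix}0&\alpha\\ \alpha&\gamma\end{pmatrix},\qquad
E=\begin{pmatrix}e^{2\nu_1}&0\\0&e^{2\nu_2}\end{pmatrix},
\]
where $p=\sin^2t$. The entries are as follows.
\begin{itemize}
\item For \eqref{eq:family}, $\alpha=\sqrt{k-1}\,A_{12}$ and $\nu_1+(k-1)\nu_2=a$. Also $\gamma=(k-2)\nu_2$, since \eqref{eq:key} forces $A_{23}=\nu_2$ when $k\ge3$. Put $\kappa=k/(k-1)$.
\item For the asymmetric model, $\alpha=A_{12}$, $\gamma=A_{22}$ and $\nu_2=0$. Put $\kappa=1$.
\end{itemize}
Write $\tau=\tau_{12}$ and $\Delta=\nu_1-\nu_2$. Then $\gamma\ge0$ and $\tau\ge0$. By considering an empty interval, $\alpha(\ell)\ge e^{-\ell}\sin t\cos t$.

We use a dot for the derivative in $t$. The probabilities defining $A$ and $K$ are Poisson averages of polynomials in $p$, whose $n$th derivatives are at most a constant times the $n$th power of the number of points. So $A$ and $K$, and hence $\Psi$ and the $\nu_i$, are smooth in $t$, with derivatives bounded on compact sets of $t\in(0,\pi/2)$ and bounded sets of $\ell$. In both cases $\dot\Delta=\kappa\dot\nu_1$.

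\begin{prop}\label{prop:response}
There are non-negative paths $R,S,D$, with $R^0=1$ and $S^0=D^0=0$, such that
\begin{gather}
\partial R=\alpha(r)D+\gamma(r)S,\qquad
\partial S=\gamma(r)R-\dot\alpha(r),\qquad
\partial D=4\alpha(r)R+\dot\gamma(r),\label{eq:RSD}\\
S^\infty=\tau R^\infty,\qquad D^\infty=\dot\Delta,\label{eq:RSDfinal}\\
\dot\nu_1(\ell)=2\alpha(\ell)+2\int_0^\ell\alpha(u)R^u(\ell-u)\,du.\label{eq:nudot}
\end{gather}
\end{prop}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\dot\pi=J\pi$, so $\dot H^0=JH^0+H^0J^\T$. Define
\[
Y=\Psi^{-1}(J\Psi-\dot\Psi).
\]
Then $Y^0=J$ and $\partial Y=YA(r)-A(r)Y-\dot A(r)$. Differentiating \eqref{eq:Psi} in $t$ at $r=\infty$ gives $Y^\infty E+E(Y^\infty)^\T=\dot E$. That is,
\[
Y^\infty_{11}=\dot\nu_1,\qquad Y^\infty_{22}=\dot\nu_2,\qquad E_2Y^\infty_{12}+E_1Y^\infty_{21}=0 .
\]
Put $R=(Y_{12}-Y_{21})/2$, $S=(Y_{12}+Y_{21})/2$ and $D=Y_{11}-Y_{22}$. Multiplying out the matrices gives \eqref{eq:RSD} and \eqref{eq:RSDfinal}. It also gives $\partial Y_{11}=2\alpha(r)R$, which yields \eqref{eq:nudot}.

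Now apply Lemma \ref{lem:pos} to $R-1$, $S$ and $D$. The terms $\dot\alpha(r)$ and $\dot\gamma(r)$ in \eqref{eq:RSD} are atoms. So $R^r(\ell)\gtrsim0$ for all $r$, and $S^r(\ell),D^r(\ell)\gtrsim0$ for $r<\ell$. For $r\ge\ell$ we have $S^\infty=\tau+\tau(R^\infty-1)\gtrsim0$, and $D^\infty=\kappa\dot\nu_1\gtrsim0$ by \eqref{eq:nudot}. Hence all three paths are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By \eqref{eq:nudot}, $\dot\nu_1\ge2\alpha>0$. So the integral in \eqref{eq:lambda} is strictly decreasing in $p$ wherever it is finite. By Corollary \ref{cor:who} it is finite for all $p$ in the asymmetric model, and for all $p>1/k$ in the family \eqref{eq:family}. In the latter case $\lambda_1=0$ at $p=1/k$.
\end{proof}

\section{The critical exponent: proof of Theorem \ref{thm:exponent}}\label{sec:exponent}

Fix $k\ge3$ and consider the family \eqref{eq:family}, with the notation of Section \ref{sec:mono}. The letters $c$ and $C$ denote positive constants depending only on $k$. Write $t=t_*+\epsilon$, where $\sin^2t_*=1/k$ and $\epsilon\ge0$ is small, so that $p-1/k\asymp\epsilon$. Put
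\[
\sigma=\frac{\sqrt{k-1}}k,\qquad\rho=\frac{k-2}k,\qquad\text{so that}\qquad4\sigma^2+\rho^2=1 .
\]
We have $k\nu_2=a-\Delta$ and $\gamma=\rho(a-\Delta)$, and $0\le\tau\le\Delta$ by \eqref{eq:artanh}. At $\epsilon=0$ we have $\alpha=\sigma a$ and $\Delta=0$.

We will show that $\Delta(\ell)$ has order $\epsilon\ell^{\beta_k-1}$ until it becomes comparable with $a(\ell)$. Beyond that length, the contribution to \eqref{eq:lambda} is bounded.

\subsection{A renewal kernel}
Call a sequence $0<u_0<u_1<\dots<u_n$ \textbf{admissible} if
\[
u_0+\dots+u_i>u_{i+1}\qquad\text{for every even $i$ with }2\le i<n .
\]
For $z>0$ and $n\ge1$, consider the measure $\prod_{i=1}^n\frac{z\,dv_i}{2v_i}$ on the set where $(1,v_1,\dots,v_n)$ is admissible, and take its image under $x=1+v_1+\dots+v_n$. Let $\omega_z$ be the sum of these images over even $n\ge2$, and $\omega_z^{\rm odd}$ the sum over odd $n$. Note that $\omega_z$ is supported on $[3,\infty)$. Put
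\[
\mu_z(\beta)=\int x^{-\beta}\,\omega_z(dx).
\]

\begin{lemma}\label{lem:mellin}
There exists $z_0>1$ such that $\mu_z(\beta)$ and $\int x^{-\beta}\omega_z^{\rm odd}(dx)$ are finite for all $z\le z_0$ and $\beta>0$. Equation \eqref{eq:beta} has a unique solution $\beta_k\in(0,1/2)$, and
\begin{equation}\label{eq:muz}
\tfrac2k\,\mu_z(\beta_k)=1+O(|z-1|)\qquad\text{for }z\le z_0 .
\end{equation}
\end{lemma}

\begin{proof}
Define $T_z(\beta)$ like $\mu_z(\beta)$, but integrating over all $1<v_1<\dots<v_n$, and including the term $1$ for $n=0$. From $\Gamma(\beta)x^{-\beta}=\int_0^\infty s^{\beta-1}e^{-sx}ds$ we get, for $\beta>z/2$,
\[
\Gamma(\beta)T_z(\beta)=\int_0^\infty s^{\beta-1}e^{-s}\cosh\frac{z\cE(s)}2\,ds
=\frac{2\beta}z\int_0^\infty s^{\beta-1}\sinh\frac{z\cE(s)}2\,ds<\infty .
\]
The second equality is integration by parts; we have used $\cE(s)=\log(1/s)+O(1)$ near $0$. Hence $(1-\frac z{2\beta})\Gamma(\beta)T_z(\beta)=N_z(\beta)$, where $N_z$ is defined like $N$ with $z\cE$ in place of $\cE$.

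Cut an increasing sequence with $n\ge2$ even at the first even $i\ge2$ for which $i=n$ or $1+v_1+\dots+v_i\le v_{i+1}$. The first part is admissible. After division by $1+v_1+\dots+v_i$, the second part is an arbitrary increasing sequence in $[1,\infty)$ of even length. Thus $T_z=1+\mu_zT_z$, and
\begin{equation}\label{eq:mu}
\mu_z(\beta)=1+\frac{(z-2\beta)\Gamma(\beta)}{2\beta N_z(\beta)}\qquad\text{for }\beta>z/2 .
\end{equation}

The bracket in the definition of $N_z$ equals
\[
\tfrac12(1+e^{-s})e^{-z\cE(s)/2}-\tfrac12(1-e^{-s})e^{z\cE(s)/2}.
\]
For $z\in[\frac12,\frac32]$ this is $O(s^{1/4})$ at $0$ and $O(e^{-s})$ at infinity. So $N_z(\beta)$ is jointly continuous, and analytic in $\beta>-1/4$. For $z=1$ the bracket is positive, because
\[
\cE(s)<\int_s^\infty\frac{du}{\sinh u}=\log\frac{1+e^{-s}}{1-e^{-s}} .
\]
Hence, for $z$ near $1$, $N_z>0$ on $[0,1]$ and the right side of \eqref{eq:mu} is analytic on $(0,1)$. The Laplace transform of a positive measure is singular at the real point on its boundary of convergence \cite[Chapter II, Theorem 5b]{W}. So $\mu_z(\beta)$ is finite for all $\beta>0$, and \eqref{eq:mu} holds on $(0,1)$.

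The function $\mu_1$ is strictly decreasing, with $\mu_1(0+)=\infty$ and $\mu_1(1/2)=1$. So $\mu_1(\beta)=k/2$ has a unique solution in $(0,1/2)$, and by \eqref{eq:mu} this equation is \eqref{eq:beta}. Since $\mu_z(\beta_k)$ is a power series in $z$ with non-negative coefficients that converges for some $z>1$, we get \eqref{eq:muz} after decreasing $z_0$.

Finally, an admissible sequence with $n$ odd and sum $x$ remains admissible if we append any $v_{n+1}\in[x,2x]$. So $\mu_z(\beta)\ge\frac z2\,3^{-\beta}\log2\cdot\int x^{-\beta}\omega_z^{\rm odd}(dx)$.
\end{proof}

\subsection{Growth of the advantage}
Let $R,S,D$ be as in Proposition \ref{prop:response}. Put $Z=\sigma D+\rho S$ and
\begin{equation}\label{eq:g}
g=Z^\infty=\sigma\dot\Delta+\rho\,\tau R^\infty .
\end{equation}

\begin{lemma}\label{lem:expand}
Suppose that $\alpha/(\sigma a)$ and $\gamma/(\rho a)$ lie in $[1/z,z]$ on $(0,\ell]$. Put $z'=(1-e^{-2\sqrt\ell})/z$. Then
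\begin{align}
\sigma\dot\Delta(\ell)&\le\frac2k\Big(z\,a(\ell)+\int g(\ell/x)\,\frac{\omega_z(dx)}x\Big),\label{eq:upper}\\
\sigma\dot\Delta(\ell)&\ge\frac2k\int_{x\le\sqrt\ell}g(\ell/x)\,\frac{\omega_{z'}(dx)}x,\label{eq:lower}\\
R^\infty(\ell)&\le\int g(\ell/x)\,\frac{\omega^{\rm odd}_z(dx)}x.\label{eq:Rbound}
\end{align}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to a factor in $[1/z,z]$. We use Proposition \ref{prop:response} and the identities $2\sigma^2\kappa=2/k$ and $4\sigma^2+\rho^2=1$. For $\ell'\le\ell$ they give
\begin{align*}
\sigma\dot\Delta(\ell)&\approx\frac2k\Big(a(\ell)+\int_0^\ell a(u)R^u(\ell-u)\,du\Big),\\
R^r(\ell')&\approx\int_0^{r\wedge\ell'}a(u)Z^u(\ell'-u)\,du,\\
Z^r(\ell')&\approx\int_0^ra(u)R^u(\ell'-u)\,du\qquad\text{if }\ell'>r,
\end{align*}
while $Z^r(\ell')=g(\ell')$ if $\ell'\le r$.

Substitute these formulas into one another repeatedly. Each step removes a length $u$, smaller than the one before, and contributes a factor $a(u)$. We stop on reaching $Z^u(\ell')$ with $\ell'\le u$. Call this last length $u_0$, and call the removed lengths $u_1<\dots<u_n$. The condition for not having stopped earlier is exactly admissibility. The remainder after $n$ steps is $O(C_\ell^n/n!)$, since the variables are ordered. We obtain a sum of integrals of $g(u_0)\prod_{i=1}^na(u_i)\,du_i$ over admissible sequences with total $\ell$, each up to a factor in $[z^{-n},z^n]$. The sum is over even $n$ for $\dot\Delta$, and over odd $n$ for $R^\infty$.

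Now $1-e^{-2u_0}\le2u_i\,a(u_i)\le1$. Put $u_i=u_0v_i$, so that $u_0=\ell/x$ and $\prod du_i/u_i=x^{-1}\prod dv_i/v_i$. This gives the three bounds.
\end{proof}

From now on write $\beta=\beta_k$. Suprema and infima of densities are essential ones.

\begin{lemma}\label{lem:growth}
There exists $\eta>0$ such that, for all $L\ge3$ and $0\le\epsilon\le\eta L^{-\beta}$,
\[
\dot\Delta(\ell)\le C(1+\ell)^{\beta-1}\quad(0<\ell\le L),\qquad
\dot\Delta(\ell)\ge c\,\ell^{\beta-1}\quad(1\le\ell\le L).
\]
\end{lemma}

\begin{proof}
Let $\theta(\ell)=\theta_0\big((1+\ell)/(1+L)\big)^\beta$, where $\theta_0$ is a small constant. We first work at a value of $t$ for which
\begin{equation}\label{eq:boot}
|\alpha(\ell)-\sigma a(\ell)|+\Delta(\ell)\le\theta(\ell)a(\ell)\qquad\text{for }\ell\le L .
\end{equation}
Then Lemma \ref{lem:expand} applies with $z=1+C\theta(\ell)\le z_0$. Note that $a(\ell)\asymp1/(1+\ell)$.

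For the upper bound, let $M(\ell)=\sup_{u\le\ell}u^{1-\beta}g(u)$. For $u\le\ell$, we have $R^\infty(u)\le CM(\ell)u^{\beta-1}$ by \eqref{eq:Rbound}, and $\tau(u)\le C\theta(\ell)\ell^{-\beta}u^{\beta-1}$ by \eqref{eq:boot}. Including the atom of $R^\infty$, we get
\[
(\tau R^\infty)(\ell)\le a(\ell)+C\theta(\ell)M(\ell)\,\ell^{\beta-1}.
\]
Insert this and \eqref{eq:upper} into \eqref{eq:g}, and use \eqref{eq:muz}. The result is
\[
\ell^{1-\beta}g(\ell)\le M(\ell/3)+C\ell^{-\beta}+C\theta(\ell)M(\ell).
\]
Taking the supremum over $[\ell/3,\ell]$, the same bound holds for $M(\ell)$ when $\ell\ge3$. Sum it over those of $\ell=L,L/3,L/9,\dots$ that are at least $3$. This gives $M(L)\le M(3)+C+C\theta_0M(L)$. Since $g\le C$ on $(0,3]$, and $M(L)$ is finite, we get $M(L)\le C$ if $\theta_0$ is small. Thus
\[
\sigma\dot\Delta(\ell)\le g(\ell)\le C(1+\ell)^{\beta-1}\qquad\text{for }\ell\le L .
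\]
By \eqref{eq:RSD} we also have
\[
\dot\alpha(\ell)=\gamma(\ell)+\int_0^\ell\gamma(u)R^u(\ell-u)\,du-S^\infty(\ell).
\]
Here $\gamma\le C\alpha$, so \eqref{eq:nudot} gives $|\dot\alpha|\le Cg$ on $(0,L]$.

For the lower bound, let $\underline M(\ell)=\inf_{1\le u\le\ell}u^{1-\beta}\dot\Delta(u)$. We have $g\ge\sigma\dot\Delta$, and
\[
\int_{x>\sqrt\ell}x^{-\beta}\omega_{z'}(dx)\le\ell^{-\beta/4}\mu_1(\beta/2).
\]
So \eqref{eq:lower} and \eqref{eq:muz} give, for $\ell\ge9$,
\[
\underline M(\ell)\ge\underline M(\ell/3)\,\big(1-C\theta(\ell)-C\ell^{-\beta/4}\big).
\]
If $\theta_0$ is small and $\ell_0$ is a large constant, the error terms for those of $\ell=L,L/3,\dots$ that exceed $\ell_0$ sum to at most $1/2$. Also $\underline M(\ell_0)\ge c$, since $\dot\Delta\ge2\alpha\ge ce^{-\ell}$. Hence $\underline M(L)\ge c$.

It remains to check \eqref{eq:boot}. It holds at $t_*$. Suppose that it holds on $[t_*,t_*+\epsilon]$, where $\epsilon\le\eta L^{-\beta}$. Integrating the upper bounds on $|\dot\alpha|$ and $\dot\Delta$ shows that its left side is at most $C\epsilon(1+\ell)^{\beta-1}$. For small $\eta$ this is at most half of its right side. Both $\alpha$ and $\Delta$ are Lipschitz in $t$, uniformly on $(0,L]$, and $\theta a$ is bounded below there. So \eqref{eq:boot} holds on a slightly longer interval. As it is a closed condition, it holds for all $\epsilon\le\eta L^{-\beta}$.
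\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Given a small $\epsilon>0$, let $L=(\eta/\epsilon)^{1/\beta}$. Integrating Lemma \ref{lem:growth} in $t$ and $\ell$ gives $c\le\int_0^L\Delta\le C$. Therefore
\[
\int_0^L\nu_2=\frac1k\int_0^L(a-\Delta)=\frac1{2k}\log L+O(1).
\]
By \eqref{eq:artanh}, also $\int_0^L\tau\ge\tanh\int_0^L\Delta\ge c$.

To deal with lengths beyond $L$, return to $k\times k$ matrices and apply Lemma \ref{lem:phi} with $j=2$ and $s=0$. The ratio $\xi=-\phi_2/\phi_1$ is finite for all $r$, and $\xi(L)\ge1+c$ by \eqref{eq:phi1}. Since $\phi_1'\ge A_{12}(r)\phi_2$ and $\phi_2'\ge A_{12}(r)\phi_1$, we have
\[
\xi'\ge A_{12}(r)\,(\xi^2-1).
\]
By \eqref{eq:key}, $\nu_2\le A_{12}$. Hence
\[
\int_L^\infty\nu_2\le\int_L^\infty A_{12}\le\int_{1+c}^\infty\frac{d\xi}{\xi^2-1}\le C .
\]
Now \eqref{eq:lambda} gives
\[
\lambda_1=\exp\Big(-2(k-1)\int_0^\infty\nu_2\Big)\asymp L^{-(k-1)/k}\asymp\epsilon^{(k-1)/(k\beta_k)}.\qedhere
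\]
\end{proof}

\section*{Open Problems}
\begin{enumerate}[(i)]
\item Does the classification in Theorem \ref{thm:main} hold for $d\ge2$? Our proof uses both Lemma \ref{lem:split} and the commutativity of $\cM$, and we know no substitute for either.
\item On the line, is $\lambda_1$ increased by moving probability from any other colour to colour $1$? Theorem \ref{thm:mono} treats only the family \eqref{eq:family}.
\item What happens on the line under colour rules for which Lemma \ref{lem:split} fails, such as five colours that are compatible along a cycle?
\item For $k\ge3$ equally likely colours in dimension $d\ge2$, what is the tail exponent of $X$? Is there a finite dimension in which the critical exponent takes its PWIT value $k-1$?
\end{enumerate}

\end{document}
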